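\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem*{NC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[Prime Fano manifolds from weak Fano manifolds]{New prime Fano manifolds from weak Fano manifolds of Picard rank two}
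\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct new Fano manifolds of Picard rank one in dimension at least five.
They include sixfolds of index three and degree $21$, $29$, $38$, $47$, and fivefolds of index two and degree $21$, $29$, $38$, $43$, $47$, $52$.
These have coindex four, the first case beyond the classifications of Fujita and Mukai.
We also obtain an eightfold of index four and an infinite series of unbounded index.
All of them are smoothings of anti-canonical models of weak Fano manifolds of Picard rank two.
The main tool is a higher-dimensional counterpart of Namikawa's smoothing theorem for conifold singularities in codimension three.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold $Y$ of dimension $n$ is \emph{prime} if $\Pic Y=\Z A$ with $A$ ample.
If $-K_Y=\iota A$, then $\iota$ is the \emph{index}, $n+1-\iota$ is the \emph{coindex}, and $A^n$ is the \emph{degree} of $Y$.
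Fano manifolds of coindex at most three were classified by Kobayashi--Ochiai, Fujita, Iskovskikh, Mori and Mukai; see \cite{Muk89,IP99}.
No classification is known in coindex four.
The examples in the literature come mostly from three sources: weighted complete intersections \cite{Kuc97}, zero loci of homogeneous vector bundles \cite{Kuc95,IIM,Fra26}, and Gorenstein formats \cite{Qur21,WG26}.

In this paper we use a different source, the \emph{weak Fano manifolds} of Picard rank two.
These are the projective manifolds $X$ with $\rho(X)=2$ and $-K_X$ nef and big.
In dimension three they have been studied in detail in \cite{JPR11,Tak09,CM13,Fuk19}.
If the anti-canonical contraction $X\to\ol X$ of such a threefold is a flopping contraction, then $\ol X$ deforms to a prime Fano threefold by Namikawa's theorem \cite{Nam97}.
This gives nothing new, because prime Fano threefolds are classified.
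Weak Fano fourfolds and fivefolds appear in Fukuoka's paper \cite{Fuk19} as ambient spaces for threefolds.
We show that in higher dimension the same smoothing process leads to new Fano manifolds.

\subsection{The table}
The manifolds that we construct are listed in Table~\ref{table}.

\begin{table}[h]
\caption{Prime Fano manifolds obtained by smoothing.}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
No. & $n$ & $\iota$ & $A^n$ & $h^0(A)$ & $W$ & $\exists$\\
\hline\hline
1 & $6$ & $3$ & $21$ & $12$ & $B_5^4$ & \S\ref{sec-Gr}\\ \hline
2 & $6$ & $3$ & $29$ & $14$ & $\Q^4$ & \S\ref{sec-Gr}\\ \hline
3 & $6$ & $3$ & $38$ & $16$ & $B_5^4$ & \S\ref{sec-Gr}\\ \hline
4 & $6$ & $3$ & $47$ & $18$ & $\P^4$ & \S\ref{subsec-47}\\ \hline
5 & $5$ & $2$ & $43$ & $16$ & $\P^5$ & \S\ref{subsec-43}\\ \hline
6 & $5$ & $2$ & $52$ & $18$ & $B_4^4$ & \S\ref{subsec-52}\\ \hline
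7 & $8$ & $4$ & $180$ & $28$ & $\Q^5$ & \S\ref{sec-series}\\ \hline
$8_k$ & $\binom{k+2}{2}$ & $k+2$ & & $\binom{2k+1}{k-1}+2^{k+1}$ & $\OG(k,2k+1)$ & \S\ref{sec-series}\\ \hline
\end{tabular}
\end{table}

\begin{center}\textbf{Notation for Table~\ref{table}.}\end{center}
\begin{itemize}
\item Each example comes from a weak Fano manifold $X$ of Picard rank two, which we construct together with a morphism $X\to W$.
\item $\Q^m$ is a smooth $m$-dimensional quadric, $B_d^4$ is a del Pezzo fourfold of degree $d$, and $\OG$ is an orthogonal Grassmannian.
\item In the last row, $k\ge 3$ is any integer. We do not compute the degree there.
\end{itemize}

\subsection{Main results}

\begin{thm}\label{thm-main}
For each row of Table~\ref{table}, there exists a prime Fano manifold $Y$ with the listed invariants such that $|A|$ is base point free.
\end{thm}

The theorems of Bertini and Lefschetz give the following consequence.

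\begin{cor}\label{cor-five}
There exist prime Fano fivefolds of index two and of each of the degrees $21$, $29$, $38$, $43$, $47$ and $52$.
\end{cor}

To state the smoothing theorem, we need two definitions.

\begin{defi}\label{defi-scroll}
Let $\pi\colon R\to\Sigma$ be a morphism of connected projective manifolds with $\dim R=\dim\Sigma+1$.
We call $\pi$ a \emph{scroll} if, locally over $\Sigma$, the manifold $R$ is a hypersurface
\[\{g_0y_0+g_1y_1+g_2y_2=0\}\subset\Sigma\times\P^2,\qquad g_i\in\mc O_\Sigma .\]
Since $R$ is smooth, the $dg_i$ are linearly independent at every common zero of the $g_i$.
Hence the fibers of $\pi$ are lines, except for planes over a smooth subset $J\subset\Sigma$ that is empty or of codimension three.
\end{defi}

\begin{defi}\label{defi-conifold}
Let $X$ be a weak Fano manifold and $\psi\colon X\to\ol X$ its anti-canonical contraction.
We say that $X$ is \emph{of conifold type} if there are a submanifold $R\subset X$ of codimension two and a scroll $\pi\colon R\to\Sigma$ such that:
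\begin{enumerate}
\item the positive-dimensional fibers of $\psi$ are, as sets, exactly the fibers of $\pi$;
\item $\mc N_{R/X}$ restricts to $\mc O(-1)^{2}$ on every fiber of $\pi$;
\item $J$ is finite. This is automatic if $\dim X\le 6$.
\end{enumerate}
We write $-K_X|_R=\pi^*L$. The divisor $L$ on $\Sigma$ is ample.
\end{defi}

\begin{thm}\label{thm-smoothing}
Let $X$ be a weak Fano manifold of conifold type.
If $|K_\Sigma+L|$ is base point free, then $\ol X$ deforms to a Fano manifold $Y$, and $\Pic Y\simeq\Pic\ol X$.
\end{thm}

In contrast to dimension three, the assumption on $K_\Sigma+L$ cannot be dropped (Remark~\ref{rem-nonsmoothable}).
Note also that $\ol X$ is not a local complete intersection at the points of $J$.

\begin{rem}
To our knowledge, none of the manifolds in Table~\ref{table} has been constructed before.
The degrees of No.1--6 do not occur among the prime fourfolds of index one in K\"uchle's lists \cite{Kuc95,Kuc97}; see also \cite[Table~1]{IIM}.
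A complete intersection of coindex four in a rational homogeneous space of Picard rank one has degree at most $16$ or in $\{20,24,28,32,36,42,56\}$.
One of coindex five has degree at most $168$.
So No.1--7 are not of this form.
We have not carried out such a comparison for the series No.$8_k$.
\end{rem}

\begin{rem}
Smoothings of Fano varieties are studied in \cite{FL22,Ten26} for isolated singularities, and in \cite{Tzi10} for normal crossings.
Our local-to-global argument is of the same standard kind.
For Calabi--Yau fourfolds with a curve of nodes, the role of $K_\Sigma$ was observed in \cite{IJMMP}.

Conifold transitions were used in \cite{BK10,Miu19} to construct Calabi--Yau threefolds of Picard rank one.
The threefold linear sections of No.1--6 are such threefolds.
By Riemann--Roch, their invariants $(A^3,c_2.A)$ are $(21,66)$, $(29,74)$, $(38,80)$, $(47,86)$, $(43,82)$ and $(52,88)$.
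The first four pairs have appeared in work on mirror symmetry \cite{vEvS,GJ17,Miu19}.
\end{rem}

\subsection{Our strategy for the existence of examples}
In Section~\ref{sec-smoothing}, we identify the sheaf of local first order deformations of $\ol X$ with $\mc O_\Sigma(K_\Sigma+L)$.
Two vanishing theorems then show that each of its sections comes from a deformation of $\ol X$.
This proves Theorem~\ref{thm-smoothing}.

The rest of the paper constructs manifolds of conifold type.
The difficulty is to control all the $K$-trivial curves.
In Section~\ref{sec-Gr}, we take linear sections of projective bundles over subvarieties of Grassmannians, where these curves can be found by linear algebra.
In Sections~\ref{sec-pencil} and~\ref{sec-series}, we start from the scroll $R$ and build $X$ around it so that $R$ is the base locus of a pencil.
The pencil forces every $K$-trivial curve to lie in $R$.

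\begin{NC}
We work over $\C$.
For a vector bundle $\mc F$, we denote by $\P(\mc F)$ the bundle of \emph{lines} in $\mc F$.
The tautological divisor is the class of $\mc O_{\P(\mc F)}(1)$.
Grassmannians parametrize subspaces, and $\mc U$ is the universal subbundle.
We often use the same letter for a divisor and its pull-backs.
The sheaves $\mc T^i$ are the cotangent cohomology sheaves of $\ol X$, so $\mc T^0$ is the tangent sheaf.
\end{NC}

\section{Smoothing of the anti-canonical model}\label{sec-smoothing}

In this section, $X$ is an $n$-dimensional weak Fano manifold of conifold type.
Then $\ol X$ is a Fano variety with rational Gorenstein singularities.

\subsection{Local structure}
Let $G\subset\bigwedge^2\C^5$ be the affine cone over $\Gr(2,5)$, with coordinates $p_{ij}$.
Set $a_i=(p_{i3},p_{i4},p_{i5})\in\C^3$ for $i=1,2$, and $b=(p_{45},-p_{35},p_{34})\in(\C^3)^\vee$.
The Pl\"ucker relations give
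\[G_0:=G\cap\{p_{12}=0\}=\{a_1\wedge a_2=0,\ b(a_1)=b(a_2)=0\}\subset\C^9 .\]
This is a Gorenstein sixfold.
Its singular locus is $\{a_1=a_2=0\}\simeq\C^3$, so it is normal.

\begin{lem}\label{lem-local}
Let $\Phi$ be a fiber of $\pi$ and $o=\psi(\Phi)$.
\begin{enumerate}
\item If $\Phi\simeq\P^1$, then $(\ol X,o)$ is analytically isomorphic to $\{xy-zw=0\}\times\C^{n-3}$ at the origin.
After completion at $o$, the morphism $\psi$ is one of the two standard small resolutions.
\item If $\Phi\simeq\P^2$, then $(\ol X,o)$ is analytically isomorphic to $(G_0,0)$.
\item We have $R^1\psi_*T_X=0$, and $\psi$ induces an isomorphism $\Sigma\simeq\Sing\ol X$.
\end{enumerate}
\end{lem}

\begin{proof}
By Definition~\ref{defi-scroll}, the bundle $\mc N_{\Phi/R}$ is trivial if $\Phi\simeq\P^1$.
If $\Phi\simeq\P^2$, then $n=6$ and $\mc N_{\Phi/R}=\ker(\mc O^3\to\mc O(1))=\Omega_{\P^2}(1)$.
Since $H^1(\mc O_{\P^1}(1))=H^1(\Omega_{\P^2}(2))=0$, the normal bundle sequence of $\Phi\subset R\subset X$ splits.
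Thus $N:=\mc N_{\Phi/X}$ is
\[\mc O^{n-3}\oplus\mc O(-1)^2\quad\text{or}\quad\Omega_{\P^2}(1)\oplus\mc O(-1)^2 .\]
We claim that
\begin{equation}\label{eq-van}
H^1\bigl(\Phi,(T_\Phi\oplus N)\otimes\Sym^kN^\vee\bigr)=0\quad\text{for all }k\ge0 .
\end{equation}
On $\P^1$, every summand has degree at least $-1$.
On $\P^2$, set $\mc Q=T_{\P^2}(-1)$, so that $\Omega_{\P^2}(1)=\mc Q^\vee=\mc Q(-1)$.
The bundle in \eqref{eq-van} is then a sum of bundles $(\Sym^i\mc Q)(j)$ with $j\ge-1$.
Each of them is the cokernel of an injection from a sum of copies of $\mc O(j-1)$ to a sum of copies of $\mc O(j)$.
This proves \eqref{eq-van}.

By \eqref{eq-van} and the theorem on formal functions, $R^1\psi_*T_X=0$.
The groups in \eqref{eq-van} also contain the obstructions to extending the zero section $\Phi\to\mathrm{Tot}(N)$ over the successive infinitesimal neighborhoods of $\Phi$ in $X$.
We choose the first extension so that it induces the identity of $N$.
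We obtain an isomorphism between the formal neighborhoods of $\Phi$ in $X$ and in $\mathrm{Tot}(N)$.

For $\Phi\simeq\P^1$, the space $\mathrm{Tot}(N)$ is a standard small resolution of $\{xy=zw\}\times\C^{n-3}$.
For $\Phi\simeq\P^2$, it is
\[\{(\ell,a_1,a_2,b)\mid \ell\in\P^2,\ a_1,a_2\in\ell,\ b(\ell)=0\},\]
which is a resolution of $G_0$.
The theorem on formal functions identifies the complete local rings, and Artin approximation gives (1) and (2).
In particular, $\Sing\ol X$ is smooth.
The bijective morphism $\Sigma\to\Sing\ol X$ is therefore an isomorphism.
\end{proof}

\begin{lem}\label{lem-T1}
The singularities of $\ol X$ have unobstructed deformations, and $\mc T^1\simeq\mc O_\Sigma(K_\Sigma+L)$.
\end{lem}

\begin{proof}
Along $\Sigma\setminus J$, the variety $\ol X$ has hypersurface singularities, and $\mc T^1$ is a line bundle on $\Sigma\setminus J$.

The germ $(G_0,0)$ is Gorenstein of codimension three.
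By the Buchsbaum--Eisenbud theorem \cite{BE77}, its deformations are exactly those obtained by perturbing the entries of the skew matrix $(p_{ij})$.
Hence they are unobstructed.
Nine of the ten entries are coordinates, so we may assume that only the entry $p_{12}=0$ is perturbed.
Thus $\mc T^1$ is a cyclic module.
It is annihilated by $\delta(p_{12})$ for every vector field $\delta$ on $G$.
Taking $\delta\in\mathfrak{gl}_5$, we see that it is annihilated by the entries of $a_1$ and $a_2$.
So it is a quotient of $\mc O_\Sigma$.
It is non-zero at the general point of $\Sigma$, so it is isomorphic to $\mc O_\Sigma$.

Therefore $\mc T^1$ is a line bundle on $\Sigma$, and it suffices to identify it on $\Sigma\setminus J$.
There the conormal sheaf $\mc N^\vee$ of $\Sigma$ in $\ol X$ is locally free of rank four.
The restriction to $\Sigma\setminus J$ of the cotangent complex of $\ol X$ has two cohomology sheaves.
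They are $(\mc T^1)^{-1}$ in degree $-1$ and an extension of $\Omega_\Sigma$ by $\mc N^\vee$ in degree $0$.
Taking determinants, we get
\begin{equation}\label{eq-adj}
\omega_{\ol X}|_\Sigma\simeq\omega_\Sigma\otimes\det\mc N^\vee\otimes\mc T^1 .
\end{equation}
The Hessians of the local equations define a non-degenerate quadratic form $\Sym^2\mc N\to\mc T^1$.
Its determinant trivializes the square of $(\mc T^1)^{\otimes2}\otimes\det\mc N^\vee$.
The associated \'etale double covering parametrizes the rulings of the quadric surfaces in $\P(\mc N)$.
The small resolution $\psi$ singles out one ruling at each point, so this covering is trivial.
Hence $\det\mc N\simeq(\mc T^1)^{\otimes2}$, and \eqref{eq-adj} gives $\mc T^1\simeq\omega_\Sigma\otimes\omega_{\ol X}^{-1}$.
\end{proof}

\subsection{Global deformations}

\begin{prop}\label{prop-unobstructed}
We have $H^2(\mc T^0)=H^1(\mc T^1)=0$.
The Kuranishi space of $\ol X$ is smooth, and its tangent space surjects onto $H^0(\mc T^1)$.
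\end{prop}

\begin{proof}
Lemma~\ref{lem-T1} and the Kodaira vanishing theorem give $H^1(\mc T^1)=0$.

Recall that a morphism from $X$ is \emph{semismall} if, for each $d$, the locus in the target over which the fibers have dimension $d$ has dimension at most $n-2d$.
If a multiple of a line bundle $\mc M$ defines a semismall morphism, then $H^q(X,\Omega^p_X\otimes\mc M^{-1})=0$ for $p+q<n$.
This theorem is due to Esnault and Viehweg; see \cite[\S2.4]{dCM02}.
The morphism $\psi$ is semismall, so
\[H^2(X,T_X)\simeq H^{n-2}(X,\Omega_X^1\otimes\omega_X)^\vee=0 .\]
Since $\psi$ is small, we have $\psi_*T_X=\mc T^0$.
By Lemma~\ref{lem-local}~(3) and the Leray spectral sequence, $H^2(\mc T^0)$ injects into $H^2(X,T_X)$, so it vanishes.

Now consider the spectral sequence $H^p(\mc T^q)\Rightarrow\mathbb T^{p+q}$ for the cotangent cohomology of $\ol X$.
It shows that $\mathbb T^1\to H^0(\mc T^1)$ is surjective and that $\mathbb T^2\to H^0(\mc T^2)$ is injective.
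Every obstruction class maps to zero in $H^0(\mc T^2)$ by Lemma~\ref{lem-T1}, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smoothing}]
Take a general section $f\in H^0(\mc T^1)$.
Its zero scheme is smooth, possibly empty, and disjoint from $J$.
By Proposition~\ref{prop-unobstructed}, there is a deformation $\mc X\to\Delta$ of $\ol X$ over a disc with coordinate $t$ whose Kodaira--Spencer class maps to $f$.
We describe it near a point $o\in\Sigma$.

Suppose that $o\notin J$.
By the Morse lemma with parameters, $\mc X$ is given by $xy-zw=t\,g(u,t)$, where $u=(u_1,\dots,u_{n-3})$ and $g(u,0)$ represents $f$.
Either $g$ is a unit or it can be taken as the coordinate $u_1$.
Hence we may assume that the equation is
\[xy-zw=t\quad\text{or}\quad xy-zw=tu_1 .\]
The fibers over $t\neq0$ are smooth.
The Milnor fiber is homotopy equivalent to $S^3$ in the first case, and it is contractible in the second.

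Suppose that $o\in J$.
Then $\mc X$ is defined by the Pfaffians of $(p_{ij})$ with $p_{12}=tg$, where $g$ is a unit.
We divide the first row and column by $g$ and take $p_{1j}/g$ for $j=3,4,5$ as new coordinates.
This identifies the family with $p_{12}\colon G\to\C$.
The non-zero fibers of this homogeneous function are affine spaces.
So they are smooth, and the Milnor fiber is contractible.

Thus $Y:=\mc X_t$ is smooth for small $t\ne0$.
It is Fano because $\omega_{\mc X/\Delta}$ is a line bundle and ampleness is an open condition.
All Milnor fibers are $2$-connected.
So, after shrinking $\Delta$, the restriction maps give
\[H^2(\ol X,\Z)\simeq H^2(\mc X,\Z)\simeq H^2(Y,\Z).\]
The structure sheaves of these three spaces have no higher cohomology.
By the exponential sequence, $\Pic\ol X\simeq\Pic\mc X\simeq\Pic Y$.
\end{proof}

We will use the theorem in the following form.

\begin{cor}\label{cor-prime}
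Let $X$ be of conifold type with $\Pic X=\Z A\oplus\Z H$ and $-K_X=\iota A$.
Write $A|_R=\pi^*A_\Sigma$.
Assume that $|A|$ and $|K_\Sigma+\iota A_\Sigma|$ are base point free.
Then there is a prime Fano $n$-fold $Y$ of index $\iota$ whose ample generator $A_Y$ is base point free, with $A_Y^n=A^n$ and $h^0(Y,A_Y)=h^0(X,A)$.
\end{cor}

\begin{proof}
The divisor $A$ descends to $\ol X$.
It generates $\Pic\ol X$, because it is primitive in $\Pic X$ and $\psi$ contracts a curve.
So it extends to $\mc X$ and restricts to a generator of $\Pic Y$.
Its degree is constant in the family.
Since $H^i(\ol X,A)=0$ for $i>0$, its sections extend and $h^0$ is constant.
\end{proof}

\section{Construction of examples of No.1, No.2 and No.3}\label{sec-Gr}

\begin{sett}\label{sett-Gr}
Let $(m,c)=(5,3)$, $(4,2)$, $(5,2)$ for No.1, No.2, No.3 respectively, and let $V=\C^m$.
\begin{itemize}
\item If $m=5$, let $W\subset\Gr(2,V)$ be the del Pezzo fourfold defined by two general skew forms $\omega_1,\omega_2$ on $V$.
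These forms have no common kernel.
Set $\mc F=\mc U^{\oplus c}\oplus(\det\mc U)^{\oplus(3-c)}$.
\item If $m=4$, let $W=\Gr(2,V)$ and $\mc F=\mc U^{\oplus2}\oplus\det\mc U\oplus\mc U^\perp$, where $\mc U^\perp\subset V^\vee\otimes\mc O$ is the annihilator of $\mc U$.
\end{itemize}
Let $r$ be the rank of $\mc F$, and let $P=\P(\mc F)$ with tautological divisor $A$.
We have $\dim P=r+3$.
Since $\det\mc F=\omega_W$, we have $-K_P=rA$.

A point of $P$ is written as $(U;[u_1:\dots:u_c:t:f])$, with $u_i\in U$, $t\in\bigwedge^2U$ and $f\in U^\perp$.
The entry $t$ is absent if $c=3$, and $f$ is absent if $m=5$.
Forgetting $U$ defines a morphism $\varphi\colon P\to\P^N$ with $\varphi^*\mc O(1)=A$.
Let $\Lambda\subset\P^N$ be a general linear subspace of codimension $r-3$, and set $X=\varphi^{-1}(\Lambda)$.
\end{sett}

\begin{prop}\label{prop-Gr}
The sixfold $X$ satisfies the assumptions of Corollary~\ref{cor-prime} with $\iota=3$.
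\end{prop}

\begin{proof}
We proceed in four steps.

\noindent\textbf{Step 1.} We find the fibers of $\varphi$.
If $t\ne0$ or the $u_i$ span a plane, then the image point determines $U$.
The case $t=u_1=\dots=u_c=0$ occurs only for $m=4$.
This locus has codimension five in $P$, and its image $\P(V^\vee)=\P^3$ is disjoint from $\Lambda$ because $r-3=4$.
There remains the locus
\[R_P=\{t=0,\ \text{the $u_i$ span a line }\langle v\rangle\}\subset P .\]
It is smooth of codimension $(3-c)+(c-1)=2$.
Let $\Sigma_P$ be its image.
If $m=5$, then $\Sigma_P$ is the Segre variety $\P^{c-1}\times\P(V)$.
If $m=4$, the only further condition is $f(v)=0$.
So $\Sigma_P$ is the total space of the rank three bundle $v^\perp\otimes\mc O(1,1)$ over $\P^1\times\P(V)$.
In both cases, $\mc O_{\P^N}(1)$ restricts to the pull-back of $\mc O(1,1)$.

The manifold $R_P$ lies in the projective bundle over $\Sigma_P$ with fibers $\P(V/v)$.
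For $U=\langle v,w\rangle$, its equations are
\[\omega_1(v,w)=\omega_2(v,w)=0\quad(m=5),\qquad f(w)=0\quad(m=4).\]
For $m=5$, at least one of the two equations is non-trivial on each fiber.
So in both cases $R_P$ is, locally over $\Sigma_P$, defined by one linear equation in a $\P^2$-bundle.
On a fiber of $R_P\to\Sigma_P$, the normal bundle of $R_P$ in $P$ is
\[(\mc U/v)^{\oplus(c-1)}\oplus(\det\mc U)^{\oplus(3-c)}\simeq\mc O(-1)^2 .\]

\noindent\textbf{Step 2.}
By Bertini's theorem, $X$, $R:=R_P\cap X$ and $\Sigma:=\Sigma_P\cap\Lambda$ are smooth and connected of dimensions $6$, $4$ and $3$.
They are projective, since $\Lambda$ misses $\P(V^\vee)$ when $m=4$.
By adjunction, $-K_X=3A$.
Step~1 now shows that $X$ is a weak Fano manifold of conifold type.

\noindent\textbf{Step 3.} We compute $\Pic X$.
Let $P\to\ol P$ be the Stein factorization of $\varphi$, which is a small contraction by Step~1.
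For a normal projective variety of dimension at least four, the restriction to a general member of an ample base point free linear system is an isomorphism on divisor class groups \cite[Theorem~1]{RS06}.
We apply this $r-3$ times, starting from $\ol P$.
Since $X\to\ol X$ is also small, we obtain $\Pic X\simeq\Pic P=\Z A\oplus\Pic W$.

\noindent\textbf{Step 4.} If $m=5$, then $r-3=c$ and
\[K_\Sigma+3A_\Sigma=\mc O(-c,-5)\otimes\mc O(c+3,c+3)=\mc O(3,c-2).\]
If $m=4$, then $\det(v^\perp\otimes\mc O(1,1))=\mc O(3,2)$.
Hence $K_{\Sigma_P}=\mc O(-5,-6)$ and
\[K_\Sigma+3A_\Sigma=\mc O(-5,-6)\otimes\mc O(7,7)=\mc O(2,1).\]
These line bundles are globally generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for No.1, No.2 and No.3]
It remains to compute $A^6=\int_Wc(\mc F)^{-1}$ and $h^0(X,A)=h^0(W,\mc F^\vee)-(r-3)$.

Let $m=5$.
Then $c(\mc U)^{-1}=1+\sigma_1+\sigma_2+\sigma_3$ in terms of Schubert classes.
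On $W$ we have $\sigma_1^4=5$, $\sigma_1^2\sigma_2=3$, $\sigma_2^2=2$ and $\sigma_1\sigma_3=1$.
For No.1, we get
\[A^6=6\sigma_1\sigma_3+3\sigma_2^2+3\sigma_1^2\sigma_2=21 .\]
For No.3, we sum over the homogeneous parts of the numerator and get
\[A^6=\int_W\frac{(1+\sigma_1+\sigma_2+\sigma_3)^2}{1-\sigma_1}=5+10+11+8+4=38 .\]
Since $h^0(W,\mc U^\vee)=5$ and $h^0(\mc O_W(1))=8$, the values of $h^0(X,A)$ are $15-3=12$ and $18-2=16$.

Let $m=4$.
Then $\sigma_1^2=\sigma_2+\sigma_{11}$, $\sigma_2^2=\sigma_{11}^2=1$ and $\sigma_2\sigma_{11}=0$.
Hence
\[A^6=\int_W\frac{(1+\sigma_1+\sigma_2)^2(1+\sigma_1+\sigma_{11})}{1-\sigma_1}=2+6+9+8+4=29,\]
and $h^0(X,A)=(4+4+6+4)-4=14$.
\end{proof}

\begin{rem}\label{rem-nonsmoothable}
The same construction with $(m,c)=(5,1)$ gives a sixfold of conifold type with $\Sigma=\P^3$ and $\mc T^1=\mc O(-1)$.
Then $H^0(\mc T^1)=H^2(\mc T^0)=0$.
So all deformations of $\ol X$ are locally trivial, and $\ol X$ is not smoothable.
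\end{rem}

\section{Construction of examples of No.4, No.5 and No.6}\label{sec-pencil}

\subsection{Pencils whose base locus is a scroll}

\begin{sett}\label{sett-pencil}
Let $X$ be a projective $n$-dimensional manifold with $\Pic X=\Z H\oplus\Z F$, and set $A=H+F$.
We assume the following.
\begin{enumerate}
\item[(a)] $|H|$ is base point free and $H^0(X,H-F)=0$. Every curve $\gamma$ with $H.\gamma=0$ satisfies $F.\gamma>0$.
\item[(b)] The zero scheme of two sections of $\mc O(F)$ is a submanifold $R$ of codimension two.
\item[(c)] There is a scroll $\pi\colon R\to\Sigma$ with $\dim\Sigma>0$ and $J$ finite. The divisor $H$ restricts to $\mc O(1)$ on its fibers, and $A|_R=\pi^*A_\Sigma$ with $A_\Sigma$ very ample.
\item[(d)] $-K_R=(2H+(\iota-2)A)|_R$ for an integer $\iota\ge2$.
\end{enumerate}
\end{sett}

\begin{lem}\label{lem-pencil}
In Setting~\ref{sett-pencil}, we have $-K_X=\iota A$, the system $|A|$ is base point free, and $X$ is a weak Fano manifold of conifold type.
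Moreover,
\begin{align}
h^0(X,A)&=2h^0(X,H)+h^0(\Sigma,A_\Sigma),\label{eq-h0}\\
A^n&=H^n+nH^{n-1}.F+\sum_{j=1}^{n-2}(j+1)\,H^j.A^{n-2-j}.R.\label{eq-deg}
\end{align}
\end{lem}

\begin{proof}
By (c), the restriction $\Pic X\to\Pic R$ is injective.
By adjunction, $-K_X|_R=-K_R+2F|_R=\iota A|_R$.
Hence $-K_X=\iota A$.

A curve $\gamma\not\subset R$ has $F.\gamma\ge0$, so $A.\gamma>0$ by (a).
Together with (c), this shows that $A$ is nef and that the $A$-trivial curves are exactly the curves in the fibers of $\pi$.

The nef divisors $H$ and $A$ are not proportional and $\rho(X)=2$.
So every combination of them with positive coefficients is ample.
By the Kodaira vanishing theorem, $H$ and $H-F=2H-A$ have no higher cohomology.
The Koszul complex
\[0\to\mc O(H-F)\to\mc O(H)^2\to\mc O(A)\to\mc O_R(A)\to0\]
then gives \eqref{eq-h0} and shows that $H^0(X,A)\to H^0(R,A)$ is surjective.
Hence $|A|$ has no base point on $R$.
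It has none outside $R$ by (a) and (b).
The morphism that it defines contracts only curves in $R$, so $A$ is big.
Finally, $\mc N_{R/X}=\mc O_R(A-H)^2$ restricts to $\mc O(-1)^2$ on the fibers of $\pi$.
So $X$ is of conifold type.

Formula \eqref{eq-deg} follows from $F^2=[R]$, from $A^{n-2}.R=0$, and from the identity
\[a^n-h^n-nh^{n-1}(a-h)=(a-h)^2\sum_{j=0}^{n-2}(j+1)h^ja^{n-2-j}.\qedhere\]
\end{proof}

\subsection{An example of No.4}\label{subsec-47}
Let $B_1,B_2,B_3$ be two-dimensional vector spaces.
Fix isomorphisms $\bigwedge^2B_i\simeq\C$ and non-zero linear forms $l_i$ on $B_i$.
Set
\[V=\{x=(x_1,x_2,x_3)\in B_1\oplus B_2\oplus B_3\mid l_1(x_1)+l_2(x_2)+l_3(x_3)=0\}.\]
The projections $V\to B_i\oplus B_j$ are surjective.
So the three planes $\{x_i=0\}$ in $W=\P(V)=\P^4$ meet pairwise transversally, in three distinct points.

Consider the vector bundle
\[\mc V=\mc O_W(1)^2\oplus\bigl(B_1\otimes B_2\otimes B_3\otimes\mc O_W(2)\bigr).\]
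We write its vectors as $(s,z)$, where $s=(s_1,s_2,s_3)$ satisfies $s_1+s_2+s_3=0$.
Over a point $[x]$ with all $x_i\neq0$, take the subspace formed by the vectors
\begin{equation}\label{eq-sz}
s_i=x_i\wedge y_i,\qquad z=y_1\otimes x_2\otimes x_3+x_1\otimes y_2\otimes x_3+x_1\otimes x_2\otimes y_3,
\end{equation}
where $y_i\in B_i$ and $\sum x_i\wedge y_i=0$.
Let $X\subset\P(\mc V)$ be the closure of the union of the projectivizations of these subspaces.
Let $H$ be the pull-back of a hyperplane of $W$, and let $F$ be the sum of $H$ and the tautological divisor.
The $s_i$ are sections of $F$, and the components of $z$ are sections of $A=H+F$.

\begin{lem}\label{lem-47}
\begin{enumerate}
\item $X$ is a smooth sixfold with $\Pic X=\Z H\oplus\Z F$.
\item The scheme $R=\{s=0\}\subset X$ is smooth and isomorphic to
\[\{([x],L_1,L_2,L_3)\mid x_i\in L_i\}\subset W\times\P(B_1)\times\P(B_2)\times\P(B_3).\]
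The divisor $A|_R$ is the pull-back of $\mc O(1,1,1)$ on $\Sigma=(\P^1)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, it suffices to work on a small open set $W'\subset\{x_3\ne0\}$.
On $W'$ we choose a lift $x\in V$ of $[x]$ and a function $e\colon W'\to B_3$ with $x_3\wedge e=1$.
The vector \eqref{eq-sz} does not change if $(y_1,y_3)$ is replaced by $(y_1+\lambda x_1,y_3-\lambda x_3)$.
So we may assume that $y_3=s_3e$.
Then $y_1$ and $y_2$ are arbitrary, and
\[z=z'\otimes x_3-(s_1+s_2)\,x_1\otimes x_2\otimes e,\qquad z':=y_1\otimes x_2+x_1\otimes y_2 .\]
The first formula embeds the trivial bundle of rank six with coordinates $(s_1,z',s_2)$ as a subbundle of $\mc V|_{W'}$.

Set $\xi=(x_1,x_2)$ and $\eta=(y_1,-y_2)$ in $B:=B_1\oplus B_2$.
Then
\[\xi\wedge\eta=(s_1,-z',-s_2)\in\textstyle\bigwedge^2B_1\oplus(B_1\otimes B_2)\oplus\bigwedge^2B_2=\bigwedge^2B .\]
Consider the incidence variety
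\begin{equation}\label{eq-incidence}
\{([x],\Pi)\in W'\times\Gr(2,B)\mid\xi\in\Pi\}.
\end{equation}
It is a $\P^2$-bundle where $\xi\ne0$.
Near the point $\xi=0$, the components of $\xi$ are local coordinates on $W$.
There \eqref{eq-incidence} is an open subset of the total space of $\mc U$ over $\Gr(2,B)$.
Thus \eqref{eq-incidence} is smooth and irreducible, and so it equals $X|_{W'}$.
It follows that $X\to W$ is a $\P^2$-bundle outside three fibers of codimension two.
This proves (1).

The equations $s_1=s_2=0$ cut out on $\Gr(2,B)$ the smooth quadric surface of the planes $\Pi=L_1\oplus L_2$ with $L_i\subset B_i$.
Hence $R|_{W'}=\{x_1\in L_1,\ x_2\in L_2\}$, which is smooth.
On it, $z=z'\otimes x_3$ spans $L_1\otimes L_2\otimes\langle x_3\rangle$.
So $([x],[z])$ gives the isomorphism in (2), and $A|_R$ is pulled back from the Segre embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for No.4]
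The fiber of $R\to\Sigma$ over $(L_1,L_2,L_3)$ is defined in $\P(L_1\oplus L_2\oplus L_3)$ by $l_1+l_2+l_3=0$.
So $R\to\Sigma$ is a scroll.
Let $h_i$ be the class of a point of $\P(B_i)$.
Then $R$ is a complete intersection of divisors of classes $H+h_i$ in $\P^4\times(\P^1)^3$, and $A|_R=h_1+h_2+h_3$.
Hence $-K_R=2H+A$, and
\[H^j.A^{4-j}.R=6,\ 6,\ 3,\ 1\quad\text{for }j=1,2,3,4 .\]
Condition (a) holds because $F$ is ample on the fibers of $X\to W$.
So we are in Setting~\ref{sett-pencil} with $\iota=3$.
Lemma~\ref{lem-pencil} gives $A^6=12+18+12+5=47$ and $h^0(A)=10+8=18$.
Since $K_\Sigma+3A_\Sigma=\mc O(1,1,1)$, Corollary~\ref{cor-prime} applies.
\end{proof}

\subsection{A quartic del Pezzo threefold with four nodes}\label{subsec-T}
The next two examples use the same scroll.
Let $M_1,M_2$ be general $2\times2$ matrices of linear forms on $\P^5$, and set
\[T=\{\det M_1=\det M_2=0\}\subset\P^5 .\]
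The lines $\{M_1=0\}$ and $\{M_2=0\}$ are disjoint, and each meets $T$ in two points.
We call these four points the \emph{nodes}.
At a node with $M_1=0$, the entries of $M_1$ and the function $\det M_2$ are local coordinates on $\P^5$.
The same holds with $M_1$ and $M_2$ exchanged.

Consider the following subvarieties of $\P^5\times\P^1\times\P^1$:
\[R=\{M_1\alpha=M_2\beta=0\},\qquad R'=\{{}^t\!\alpha'M_1={}^t\!\beta'M_2=0\}.\]
A general map $\mc O^6\to\mc O(1,0)^2\oplus\mc O(0,1)^2$ on $\P^1\times\P^1$ is surjective.
So $R$ and $R'$ are $\P^1$-bundles over $\P^1\times\P^1$.
Both map isomorphically onto $T$ outside the nodes, and both have a fiber $\P^1$ over each node.

Let $h_1,h_2$ and $h_1',h_2'$ be the pull-backs to $R$ and $R'$ of the point classes of the two factors $\P^1$.
Outside the nodes, $M_i$ has rank one on $T$, which gives
\begin{equation}\label{eq-hh}
h_i+h_i'=H .
\end{equation}
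We regard $R$ as a scroll over $\Sigma=\P^1\times\P^1$ and set $A_\Sigma=h_1+h_2$.
The class of $R$ is $(H+h_1)^2(H+h_2)^2$.
Hence, on $R$,
\begin{equation}\label{eq-T}
-K_R=2H,\qquad 2H.A_\Sigma^2+3H^2.A_\Sigma+4H^3=4+12+16=32 .
\end{equation}
Note also that $K_\Sigma+2A_\Sigma=0$.

\subsection{An example of No.5}\label{subsec-43}
Let $S\subset R'$ be a general member of the very ample system $|H+h_1'+h_2'|$.
It is smooth and connected, and it meets each of the four curves over the nodes in one reduced point.
Hence it embeds into $\P^5$.
Set $X=\Bl_S\P^5$, with exceptional divisor $E$, and set $F=2H-E$.
The quadrics $q_i=\det M_i$ define sections $s_1,s_2$ of $F$.

\begin{lem}\label{lem-43}
The scheme $\{s_1=s_2=0\}$ is isomorphic to $R$ over $\P^5$, and $A=3H-E$ restricts to $A_\Sigma$ on it.
\end{lem}

\begin{proof}
Outside the nodes, $T$ is smooth and $S$ is a smooth divisor on $T$.
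There $\{s_1=s_2=0\}$ is the proper transform of $T$, which is isomorphic to $T$.

Consider a node, say with $M_1=0$.
Near it, the equation of $S$ in $R'$ determines $\alpha'$ as a regular function of the point of $T$.
After row operations on $M_1=(m_{ij})$, we may thus assume that $S=\{m_{11}=m_{12}=q_2=0\}$.
Let $[a:b:s_2]=[m_{11}:m_{12}:q_2]$ be the coordinates on the blowing-up.
Then $s_1=am_{22}-bm_{21}$.
So $\{s_1=s_2=0\}$ is defined by $q_2=0$ and $M_1\cdot{}^t(b,-a)=0$.
These are the equations of $R$.

Outside the curves over the nodes, $E|_R$ is the surface $S$.
By \eqref{eq-hh}, we get $E|_R=3H-h_1-h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for No.5]
The divisor $F$ is ample over $\P^5$, and $H-F=E-H$ has no section.
By Lemma~\ref{lem-43} and \eqref{eq-T}, we are in Setting~\ref{sett-pencil} with $\iota=2$.
We get $A^5=1+10+32=43$ and $h^0(A)=12+4=16$.
Since $K_\Sigma+2A_\Sigma=0$, Corollary~\ref{cor-prime} applies.
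\end{proof}

\begin{rem}
Here $\psi$ contracts the trisecant lines of $S$.
The flops of such contractions are the trisecant flops of Russo and Staglian\`o \cite{RSt}.
\end{rem}

\subsection{An example of No.6}\label{subsec-52}
We regard $\P^5$ as the hyperplane $\{x_0=0\}$ in $\P^6$.
For general linear forms $l_1,l_2$ on $\P^6$, set
\[W=\{\det M_1=x_0l_1,\ \det M_2=x_0l_2\}\subset\P^6 .\]
Then $W\cap\{x_0=0\}=T$.
The fourfold $W$ is smooth outside $T$ by Bertini's theorem, and it is smooth at the smooth points of $T$.
It is also smooth at the nodes, since $l_1$ and $l_2$ do not vanish there.

After general constant row operations on the $M_i$, we may assume that the two fibers
\[C=\{\alpha_1'\beta_1'=\alpha_2'\beta_2'=0\}\]
of $R'\to\P^1\times\P^1$ miss the curves over the nodes.
We regard $C$ as a smooth curve in $T$.

Let $\mc V=\mc O_W^2\oplus\mc O_W(1)^4$.
We write its vectors as $(s,z)$, where $s={}^t(s_1,s_2)$ and $z$ is a $2\times2$ matrix.
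Over $W\setminus T$, the equation
\begin{equation}\label{eq-52}
x_0z=\adj(M_1)\,\diag(s_1,s_2)\,{}^t\!\adj(M_2)
\end{equation}
defines a $\P^1$-bundle in $\P(\mc V)$, where $\adj$ denotes the adjugate matrix.
Let $X$ be its closure, $F$ the tautological divisor, and $H$ the pull-back of a hyperplane.
The $s_i$ are sections of $F$, and the entries of $z$ are sections of $A=H+F$.

\begin{lem}\label{lem-52}
\begin{enumerate}
\item $X$ is a smooth fivefold with $\Pic X=\Z H\oplus\Z F$.
\item The scheme $\{s=0\}\subset X$ is isomorphic to $R$ over $W$, and $A$ restricts to $A_\Sigma$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
We work near a point $o\in T$.
By symmetry, we may assume that $M_2(o)\ne0$.
The determinant of $\adj(M_2)$ is $x_0l_2$.
So there is an invertible matrix $P_2$ of regular functions such that the second row of $P_2\adj(M_2)$ is divisible by $x_0$.
The first row does not vanish and restricts to ${}^t\!\beta'$ on $T$; we denote it by ${}^t\!\beta'$ as well.

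We replace $z$ by $z\,{}^t\!P_2$.
Then \eqref{eq-52} expresses the second column of $z$ as a linear function of $s$ with regular coefficients, so we can eliminate that column.
The first column $\zeta$ satisfies
\begin{equation}\label{eq-zeta}
x_0\zeta=\adj(M_1)\,Ds,\qquad D=\diag(\beta_1',\beta_2').
\end{equation}

Suppose that $M_1(o)=0$.
Then $l_1$ and $D$ are invertible near $o$.
Outside $T$, equation \eqref{eq-zeta} is equivalent to $s=l_1^{-1}D^{-1}M_1\zeta$.
So $X$ is locally the trivial $\P^1$-bundle with coordinate $[\zeta]$.
The scheme $\{s=0\}$ is defined by $M_1\zeta=0$.
These equations imply $x_0=0$, so they define $R$.

Suppose that $M_1(o)\ne0$.
We apply the same reduction to $\adj(M_1)$ and eliminate the second entry of $\zeta$.
What remains is the hypersurface
\[x_0\zeta_1=\alpha_1'\beta_1's_1+\alpha_2'\beta_2's_2\]
in a $\P^2$-bundle with coordinates $[s_1:s_2:\zeta_1]$.
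Its three coefficients vanish simultaneously only on $C$, where their differentials are linearly independent.
So this hypersurface is smooth and irreducible, and it equals $X$.
The scheme $\{s=0\}$ is isomorphic to $\{x_0=0\}=T$.

Thus $X$ is smooth, and $X\to W$ is a $\P^1$-bundle outside the preimage of $C$, which has codimension two.
This proves (1).
The matrix $z$ has no zero on $\{s=0\}\simeq R$.
In the original coordinates, it is proportional to $\alpha\,{}^t\!\beta$ there.
Hence $A|_R=h_1+h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for No.6]
Condition (a) holds because $F$ is ample on the fibers of $X\to W$.
By Lemma~\ref{lem-52} and \eqref{eq-T}, we are in Setting~\ref{sett-pencil} with $\iota=2$.
Since $H^5=0$ and $H^4.F=4$, we get $A^5=20+32=52$ and $h^0(A)=14+4=18$.
Since $K_\Sigma+2A_\Sigma=0$, Corollary~\ref{cor-prime} applies.
\end{proof}

\section{Construction of examples of No.7 and No.$8_k$}\label{sec-series}

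When the scroll $R$ has a second projective bundle structure, we can take $X$ to be a projective bundle.

\begin{prop}\label{prop-two}
Let $W$ be a prime Fano manifold with very ample generator $H$, and let $\mc F$ be a vector bundle of rank $r\ge2$ on $W$.
Suppose that $R=\P(\mc F)$ has a $\P^1$-bundle structure $\pi\colon R\to\Sigma$ whose fibers have $H$-degree one.
Suppose also that the tautological divisor of $R$ is $\pi^*A_\Sigma$ with $A_\Sigma$ very ample, and that $|K_\Sigma+(r+2)A_\Sigma|$ is base point free.
Then the anti-canonical model of
\[X=\P\bigl(\mc F\oplus\mc O(-H)^2\bigr)\]
deforms to a prime Fano manifold of dimension $\dim W+r+1$ and index $r+2$.
Its ample generator is base point free and has $2h^0(W,H)+h^0(\Sigma,A_\Sigma)$ independent sections.
\end{prop}

\begin{proof}
Let $A$ be the tautological divisor of $X$, and set $F=A-H$.
The projections to the two summands $\mc O(-H)$ are sections of $F$, and they cut out $R$.
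We have $-K_R=rA+bH$ for some integer $b$.
Intersecting with a fiber of $\pi$ gives $b=2$.
So we are in Setting~\ref{sett-pencil} with $\iota=r+2$.
The assertion follows from Lemma~\ref{lem-pencil} and Corollary~\ref{cor-prime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for No.7]
Let $\mathscr C$ be the Cayley bundle on $W=\Q^5$, and set $\mc F=\mathscr C(2)^\vee$.
By \cite{Ott90} (see also \cite[\S2]{Fuk19}), the tautological divisor of $R=\P(\mc F)$ defines a $\P^1$-bundle over the contact homogeneous fivefold $\Sigma=K(G_2)\subset\P^{13}$.
Its fibers map to lines in $\Q^5$, and $-K_\Sigma=3A_\Sigma$.
Hence $K_\Sigma+4A_\Sigma=A_\Sigma$.
Proposition~\ref{prop-two} gives an eightfold of index four with $h^0(A)=14+14=28$.

We have $c(\mc F)=1-3H+3H^2$, so $c(\mc F)^{-1}=1+3H+6H^2+9H^3+9H^4$ on $\Q^5$.
Since $H^5=2$,
\[A^8=\int_W\frac{c(\mc F)^{-1}}{(1-H)^2}=2\,(6+15+24+27+18)=180 .\qedhere\]
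\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for No.$8_k$]
Let $W=\OG(k,2k+1)$.
It has dimension $k(k+1)/2$.
Its very ample generator $H$ satisfies $\det\mc U^\vee=\mc O(2H)$ and $h^0(W,H)=2^k$.
Set $\mc F=\bigwedge^{k-1}\mc U$.
Then $R=\P(\mc F)$ is the variety of isotropic flags $U_{k-1}\subset U_k$.
Its tautological divisor is the pull-back of the Pl\"ucker class $A_\Sigma$ of $\Sigma=\OG(k-1,2k+1)$.

The fiber of $R\to\Sigma$ over $U_{k-1}$ is the conic of isotropic lines in $U_{k-1}^\perp/U_{k-1}$.
It has degree two with respect to $\det\mc U^\vee$, so it has $H$-degree one.
We have $-K_\Sigma=(k+1)A_\Sigma$ and $h^0(\Sigma,A_\Sigma)=\binom{2k+1}{k-1}$.
Hence $K_\Sigma+(k+2)A_\Sigma=A_\Sigma$, and Proposition~\ref{prop-two} applies with $r=k$.
This completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\begin{rem}
The same flag varieties underlie Pasquier's horospherical manifolds of types $G_2$ and $B_k$ \cite{Pas09}.
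Those have dimension $\dim R+1$, whereas No.7 and No.$8_k$ have dimension $\dim R+2$.
\end{rem}

\end{document}
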